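# Relative Spectral Convergence Of Graph Laplacians For Arbitrary Kernels And Data Distributions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Spectral clustering relies on the smallest eigenvalues of a graph Laplacian built on a random sample. These eigenvalues are often far smaller than the sampling noise in the matrix, so relative error bounds are needed. Existing bounds of this kind rest on geometric hypotheses about the data. We prove them for an arbitrary kernel on an arbitrary probability space. One parameter $\kappa$, defined through effective resistances in the population, controls the error. With $N$ samples, the Green's function and all low-lying eigenvalues have relative error $O(\sqrt{\kappa\log N/N})$, and eigenspaces are controlled by ratios of eigenvalues alone. The constants are absolute. For the Green's function, the sample size is optimal up to a logarithm for every kernel on a finite set with the uniform distribution. As an application we study the three-parameter graph Laplacians of Hoffmann, Hosseini, Oberai and Stuart on nearly separated clusters. Their conjectured spectral gap law holds for the finite matrices when $q\ge2$, uniformly in the bandwidth and the contrast. It fails for every $0<q<2$.

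## 1. Introduction

### 1.1. Overview

Hoffmann, Hosseini, Oberai and Stuart [13] study the graph Laplacians

$$
L_N=\begin{cases}D_N^{\frac{1-p}{q-1}}(D_N-W_N)D_N^{-\frac r{q-1}},&q\ne1,\\ D_N-W_N,&q=1,\end{cases}\tag{1.1}
$$

through their formal limits $-\varrho^{-p}\operatorname{div}(\varrho^q\nabla(u/\varrho^r))$. For a density $\varrho$ with $K$ clusters on a background of height $\epsilon$, they conjecture that the eigenvalues of the limit satisfy

$$
\sigma_K\asymp\epsilon^q,\qquad \sigma_K/\sigma_{K+1}\asymp\epsilon^{\min\{q,p+r\}}.\tag{1.2}
$$

Thus clusters are signalled by a *ratio* of eigenvalues, both of which may be tiny. The evidence in [13] that the matrix $L_N$ inherits such ratios is formal and numerical.

This is an instance of a question that faces every population level theory of clustering. *Given a kernel and a distribution, how many samples are needed before the graph Laplacian reproduces the small population eigenvalues to relative accuracy?* We make three contributions.

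1. We prove a relative approximation theorem for all kernels and distributions, together with a converse.
2. We derive explicit bounds under a degree condition alone, under symmetry, and on general metric spaces.
3. We determine which normalizations (1.1) obey (1.2) on finite data.

### 1.2. Literature Review

For a general kernel, spectral convergence goes back to Koltchinskii and Giné [15] and to von Luxburg, Belkin and Bousquet [21]; see also [18]. These results control additive errors. They give no information about eigenvalues below the noise level.

Sharper results use geometry. On manifolds there is an extensive theory, including [5, 11, 12, 23]. Burago, Ivanov and Kurylev [3] prove spectral stability on metric measure spaces. The closest result to ours is due to Divol [9]. He treats the normalization $q=1$ with a compactly supported kernel, under coarse doubling and Poincaré conditions. For a simple, well separated eigenvalue he obtains a root mean square relative error of order $(N\nu)^{-1/2}$, where $\nu$ is the least mass of a ball at the scale of the bandwidth. Our bounds carry an additional factor $\sqrt{\log N}$. They hold with high probability for all low-lying eigenvalues at once, with no separation assumption and no metric.

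When *edges* are sampled independently, Spielman and Srivastava [19] showed that effective resistances govern relative approximation. Our results are a counterpart for the sampling of *vertices*. Two new difficulties arise: the sampled edges are dependent, and the two Laplacians act on different spaces. Earlier work on vertex sampling includes [4] on connectivity, and [6], where expansion is preserved up to a subpolynomial factor.

We use several known ideas. Comparing a subsampled graph with a power of the original graph appears in [2]. Our approximate inverse is of the kind used for the Nyström method [1]. Decoupling followed by conditional matrix concentration is the usual route to matrix $U$-statistics [16]. Our last step is a relative perturbation argument in the spirit of [14], with residuals measured in the dual energy norm as in [9, 12].

### 1.3. Our Contributions

#### 1.3.1. Contribution 1

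Definition 2.1 introduces a *leverage bound* $\kappa$. It limits the share of a degree carried by one neighbor, and the share of the energy carried by one vertex or one edge. The energy shares are measured after one step of the random walk.

**Main Result 1.1.** *Let $\tau=\sqrt{\kappa\log N/N}$ be small. The following hold with high probability.*

(i) *Up to a factor $1\pm C\tau$, the inverse of the sampled Laplacian is the inverse degree matrix plus the population Green's function evaluated at the sample points.*

(ii) *Every low-lying eigenvalue is preserved up to a factor $1\pm C\tau$.*

(iii) *If the $K$-th and $(K+1)$-st eigenvalues are low-lying and have ratio $\gamma<1$, then the span of the first $K$ eigenvectors has error at most $C\tau\sqrt\gamma/(1-\gamma)$.*

*Conversely, on a finite space, (i) and concentration of the degrees can hold with probability sufficiently close to one only if $CN$ is a leverage bound.*

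The precise statements are Theorems 3.1–3.3.

#### 1.3.2. Contribution 2

Suppose only that the weights lie in $[0,1]$ and that every expected degree is at least $d_*$. We show that the *square roots* of the low-lying normalized eigenvalues have error $O(\sqrt{\log N/d_*})$, and that this is optimal. An eigenvalue $\lambda$ is therefore resolved once $d_*\gg\lambda^{-1}\log N$. An additive bound of the same size would require $d_*\gg\lambda^{-2}\log N$.

The dependence on $\lambda$ disappears for edge-transitive graphs. It also disappears for Laplace and Cauchy kernels on any metric space, where only the mass of small balls matters.

#### 1.3.3. Contribution 3

For $q\ge2$ we prove (1.2) for $L_N$ itself. When $q=2$ it suffices that background points have logarithmically many neighbors.

For $0<q<2$ the reweighting by degrees creates a barrier around each cluster, which is absent from the differential operator. At bandwidth $\delta$, this barrier destroys (1.2) when $\epsilon^{(1-q/2)^2}\ll\delta$. In particular, the uniform gap of the balanced family $q=p+r>0$ survives at fixed bandwidth if and only if $q\ge2$.

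### 1.4. Illustrative Examples

Large degrees do not guarantee relative accuracy. The following examples, both for the normalized Laplacian, show two ways in which it can fail.

**Example 1.2 (Rare vertices).** Take $n$ disjoint copies of $\{-,0,+\}$. Give each point $0$ mass $\alpha/n$ and each other point mass $(1-\alpha)/2n$. The kernel is $1$ within a copy, except between $-$ and $+$, and is $0$ otherwise. Then $\lambda_{n+1}=2\alpha/(1+\alpha)$.

Let $N=n^2$ and $\alpha=(\log n)/2n$. Expected degrees are of order $n$. By the coupon collector estimate, with probability tending to one some point $0$ is missed while all other points of its copy are sampled. The $(n+1)$-st sample eigenvalue is then zero. The best leverage bound is of order $n/\alpha\asymp N/\log N$, so the logarithm in Main Result 1.1 cannot be removed. ◊

**Example 1.3 (Rare edges; compare [4]).** Take the uniform measure on $\{-,+\}\times\{1,\dots,n\}$, with kernel $1$ when two points agree in some coordinate and $0$ otherwise. This is a pair of cliques joined by a matching, and $\lambda_2=2/(n+1)$. No vertex is special. Nevertheless, for $1\ll N\ll\sqrt n$ the sample is disconnected with probability tending to one. The best leverage bound is of order $\sqrt n$. ◊

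### 1.5. Outline

Section 2 fixes the notation and defines leverage bounds. Section 3 states the general theorems, and Section 4 states their application to clusters. Section 5 contains the proofs and Section 6 concludes. Appendix A records two probabilistic tools.

## 2. The Set-Up

### 2.1. Preliminaries

Let $(\mathcal X,\mu)$ be a standard probability space. We are given a symmetric kernel $w\ge0$, a killing rate $V\ge0$ and a mass $m>0$, all bounded and measurable. The main case is $V=0$. Define the degree

$$D(x)=\int w(x,y)\,d\mu(y)+V(x).$$

We assume that $D$ and $m$ are bounded away from zero. None of these qualitative bounds enters an estimate. Set

$$
\mathcal E(u)=\frac12\iint w(x,y)\,(u(x)-u(y))^2\,d\mu\,d\mu+\int Vu^2\,d\mu,
$$

$$
\langle u,v\rangle=\int uvD\,d\mu,\qquad \langle u,v\rangle_m=\int uvm\,d\mu .
$$

A quadratic form and its bilinear form share a symbol. Put

$$
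\pi_x(y)=\frac{w(x,y)}{D(x)D(y)},\qquad Pu(x)=\langle\pi_x,u\rangle,\qquad \Delta=I-P .
$$

The operator $P$ is a compact self-adjoint contraction for $\langle\cdot,\cdot\rangle$, and $\mathcal E(u)=\langle u,\Delta u\rangle$. Hence

$$
\mathcal E(Pu)\le\mathcal E(u),\qquad \|\Delta u\|^2\le2\mathcal E(u),\qquad \mathcal E(\Delta u)\le 4\mathcal E(u).\tag{2.1}
$$

The *population Laplacian* $H=(D/m)\Delta$ is self-adjoint for $\langle\cdot,\cdot\rangle_m$. Let $\lambda_1\le\lambda_2\le\cdots$ be its min-max values, with $\lambda_k=\infty$ if $k>\dim L^2(\mu)$. Its spectrum below

$$\Lambda=\operatorname{ess\,inf}D/m$$

is discrete, and we write $\varphi_k$ for the eigenfunctions. The normalized Laplacian has $m=D$ and $\Lambda=1$. The unnormalized Laplacian has $m=1$.

Let $X_1,\dots,X_N$ be independent with law $\mu$, where $N\ge2$. Write $w_{ij}=w(X_i,X_j)$, $D_i=D(X_i)$, and so on. For $\mathbf v\in\mathbb R^N$ define

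$$
\hat{\mathcal E}(\mathbf v)=\frac1{2N^2}\sum_{i\ne j}w_{ij}(v_i-v_j)^2+\frac1N\sum_iV_iv_i^2,
$$

$$
\|\mathbf v\|^2=\frac1N\sum_iD_iv_i^2,\qquad \|\mathbf v\|_m^2=\frac1N\sum_im_iv_i^2 .
$$

The sample degrees are $\hat D_i=N^{-1}\sum_{j\ne i}w_{ij}+V_i$, and $Ru=(u(X_i))_{i\le N}$ is the restriction of $u$ to the sample.

We write $a=(1\pm t)b$ for $|a-b|\le tb$. The constants $c,C$ may change from line to line, and are absolute unless stated otherwise.

### 2.2. Leverage Bounds

The energy of $v$ at $x$ is

$$\Gamma v(x)=\int w(x,y)(v(x)-v(y))^2\,d\mu(y)+V(x)v(x)^2 .$$

**Definition 2.1.** A number $\kappa\ge1$ is a *leverage bound for $(w,V)$* if, for almost all $x,y$ and all $u\in L^2(\mu)$,

$$w(x,y)\le\kappa D(x),\tag{K1}$$

$$\Gamma(Pu)(x)\le\kappa\,\mathcal E(u),\tag{K2}$$

$$w(x,y)\,(Pu(x)-Pu(y))^2\le\kappa^2\,\mathcal E(u).\tag{K3}$$

It is a *leverage bound for $(w,V,m)$* if in addition

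$$m(x)\,(Pu(x))^2\le\kappa\,\big(\|u\|_m^2+\mathcal E(u)/\Lambda\big).\tag{K4}$$

The quantity

$$\mathcal R(x,y)=\sup_{\mathcal E(u)\le1}(Pu(x)-Pu(y))^2$$

is the effective resistance between the neighborhoods of $x$ and $y$. Condition (K3) says that $w\mathcal R\le\kappa^2$. When $V=0$, condition (K2) follows from $\int w\mathcal R\,d\mu(y)\le\kappa$. The dominant condition is (K2) in Example 1.2 and (K3) in Example 1.3.

Condition (K1) and Cauchy–Schwarz give, for all functions $u$ and $v$,

$$
D(x)(Pu(x))^2\le\int w(x,y)u(y)^2\,d\mu(y)\le\kappa\|u\|^2,\tag{2.2}
$$

$$
\Gamma v\le2Dv^2+2\kappa\|v\|^2,\qquad w(x,y)(v(x)-v(y))^2\le4\kappa\operatorname{ess\,sup}Dv^2 .\tag{2.3}
$$

In particular, (K4) is automatic when $m=D$.

### 2.3. The $(p,q,r)$ Family

Given a symmetric similarity $\tilde w\geq 0$, the matrices in (1.1) are defined by

$$
\tilde d_i=\sum_{j\ne i}\tilde w_{ij},\qquad (W_N)_{ij}=\mathbf 1_{i\ne j}\,\tilde w_{ij}(\tilde d_i\tilde d_j)^{q/2-1},\qquad D_N=\operatorname{diag}(W_N\mathbf 1).
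$$

Put $s=p+r$. The corresponding *population model* has $V=0$ and

$$
\tilde D(x)=\int\tilde w(x,y)\,d\mu(y),\qquad w(x,y)=\tilde w(x,y)\big(\tilde D(x)\tilde D(y)\big)^{q/2-1},\qquad m=D^{\frac{s-1}{q-1}} .
$$

For $q=1$ the matrix (1.1) does not depend on $p$ or $r$. We then set $s=1$ and $m=1$, and read powers of $D_N$ as the identity.

## 3. Spectral Analysis: Statement Of Theorems

Fix a failure probability $\zeta\in(0,1)$ and let

$$\tau=\sqrt{\frac{\kappa\log(N/\zeta)}N}.$$

Below, $c_0$ and $c_1$ are small positive absolute constants.

### 3.1. The Green's Function

In this subsection we assume that $\Delta$ is invertible, which holds for instance when $V$ is a positive multiple of $m$. Let $\mathbf A$ be the symmetric matrix with $\hat{\mathcal E}(\mathbf v)=\mathbf v^T\mathbf A\mathbf v$, and define

$$
\mathbf G_{ij}=\langle\pi_{X_i},\Delta^{-1}\pi_{X_j}\rangle+\begin{cases}N/D_i,&i=j,\\ \pi_{X_i}(X_j),&i\ne j.\end{cases}
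$$

Since $\Delta^{-1}=I+P+P\Delta^{-1}P$, the off-diagonal entries are the values of the population Green's function.

**Theorem 3.1 (Sampling commutes with inversion).** *Let $\kappa$ be a leverage bound for $(w,V)$, and let $\tau\le c_0$. With probability at least $1-\zeta$, we have $\hat D_i=(1\pm C\tau)D_i$ for all $i$, the matrix $\mathbf A$ is invertible, and*

$$(1-C\tau)\,\mathbf G\preceq\mathbf A^{-1}\preceq(1+C\tau)\,\mathbf G .$$

The term $N/D_i$ accounts for the known domination of resistances in large graphs by inverse degrees [22]. The remaining terms carry the global structure.

**Theorem 3.2 (Converse).** *Let $\mathcal X$ be finite, with all atoms of mass at least $\mu_*>0$. Suppose that, with probability greater than $1-\mu_*^2/2$, we have $\hat D_i\le2D_i$ for all $i$, the matrix $\mathbf A$ is invertible, and $\mathbf G\preceq2\mathbf A^{-1}$. Then $CN$ is a leverage bound for $(w,V)$.*

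For example, let $\mu$ be uniform on $n\ge3$ points and let $\kappa$ be the least leverage bound. By (2.1), $\kappa\le2n$. The least sample size that approximates the degrees and $\mathbf G$ within a factor $2$, with probability $1-n^{-3}$, therefore lies between $c\kappa$ and $C\kappa\log n$. This holds for each individual kernel.

### 3.2. The Low-Lying Spectrum

We no longer assume that $\Delta$ is invertible. Put $\bar\lambda_k=\lambda_k\wedge c_1\Lambda$. Some truncation of order $\Lambda$ is natural, because essential spectrum can begin at $\Lambda$ [21]. To cover data dependent weights, we allow the sample forms to be perturbed.

**Theorem 3.3 (Relative spectral convergence).** *Let $\kappa$ be a leverage bound for $(w,V,m)$, and let $\tau\le t\le c_0$. With probability at least $1-\zeta$, the following holds for all quadratic forms*

$$\mathcal A=(1\pm t)\hat{\mathcal E},\qquad\mathcal B=(1\pm t)\|\cdot\|_m^2$$

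*on $\mathbb R^N$. Let $\hat\lambda_1\le\dots\le\hat\lambda_N$ be the eigenvalues of $\mathcal A$ relative to $\mathcal B$, and let $\hat{\mathcal S}_K$ be the span of the first $K$ eigenvectors.*

(i) *For every $k\le N$,*

$$\hat\lambda_k\wedge c_1\Lambda=(1\pm Ct)\,\bar\lambda_k .$$

(ii) *Suppose $\lambda_K<\bar\lambda_{K+1}$, and put $\gamma=\lambda_K/\bar\lambda_{K+1}$. Every $\phi\in\operatorname{span}\{\varphi_1,\dots,\varphi_K\}$ with $\|\phi\|_m=1$ satisfies $\mathcal B(R\phi)=1\pm Ct$ and*

$$\operatorname{dist}_{\mathcal B}(R\phi,\hat{\mathcal S}_K)\le Ct\,\frac{\sqrt\gamma}{1-\gamma}.$$

(iii) *Suppose $0<\lambda_k\le c_1\Lambda/2$, and $|\lambda_j-\lambda_k|\ge\beta\lambda_k$ for all $j\ne k$, where $0<\beta\le1$. Then*

$$\Big|\hat\lambda_k-\frac{\mathcal A(R\varphi_k)}{\mathcal B(R\varphi_k)}\Big|\le\frac{Ct^2}\beta\,\lambda_k .$$

Upper bounds on $\hat\lambda_k$ come from restricting population eigenfunctions to the sample. The main task is to exclude spurious small eigenvalues, whose eigenvectors could depend on the sample in an arbitrary way. Proposition 5.4 does this. It writes every vector as a sampled function $RPu$ plus a remainder, with the energy of $u$ and the squared norm of the remainder both bounded by the sample energy.

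### 3.3. Consequences

**Corollary 3.4 (All normalizations).** *Let $\kappa$ be a leverage bound for the model of Subsection 2.3, and suppose $\tilde w(x,y)\le\kappa\tilde D(x)$. If $\tau\le c(q,s)$, then the conclusions of Theorem 3.3 hold with $t=C(q,s)\tau$ for the eigenvalues of $N^{s-q}L_N$ and for its eigenvectors multiplied by $D_N^{-r/(q-1)}$.*

**Corollary 3.5 (Square root law).** *Let $m=D$, and assume only (K1). Let $\hat\lambda_k$ be the normalized sample eigenvalues, that is, those of $\hat{\mathcal E}$ relative to $\mathcal B(\mathbf v)=N^{-1}\sum_i\hat D_iv_i^2$. Put $c_2=c_1/4$. If $\tau\le c$, then with probability at least $1-\zeta$,*

$$\Big|\sqrt{\hat\lambda_k\wedge c_2}-\sqrt{\lambda_k\wedge c_2}\Big|\le C\tau\qquad\text{for all }k\le N .$$

*On the same event, whenever $\lambda_+:=\lambda_{K+1}\wedge c_2>\lambda_K$, the distance in Theorem 3.3(ii) is at most $C\tau\sqrt{\lambda_+}/(\lambda_+-\lambda_K)$.*

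Example 1.2 satisfies (K1) with $\kappa=2n$. It attains the eigenvalue bound, including the logarithm.

**Corollary 3.6 (Symmetric graphs).** *Let $w$ be the adjacency matrix of a $k$-regular edge-transitive graph on $n$ vertices, with $\mu$ uniform, $V=0$ and $m=D$. Then $2n/k$ is a leverage bound.*

Thus a logarithmic expected degree $Nk/n$ suffices, however small the spectral gap is.

**Corollary 3.7 (Metric spaces).** *Let $\mathcal X$ be a Polish metric space, let $\tilde w(x,y)=\eta(\operatorname{dist}(x,y)/\delta)$, and suppose $\nu:=\inf_x\mu(B(x,\delta/8))>0$. Assume one of the following.*

(a) *The profile $\eta$ is bounded and positive, and $\log\eta$ is $M$-Lipschitz.*

(b) *We have $\frac12\mathbf 1_{[0,1/2]}\le\eta\le\mathbf 1_{[0,1]}$ and $\mu(B(x,2\delta))\le M\mu(B(x,\delta/8))$ for all $x$. Any two points at distance at most $\delta$ are joined by at most $M$ steps of length at most $\delta/4$.*

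*Then, for every $(p,q,r)$, Corollary 3.4 applies with $\kappa=C(M,q,s)/\nu$.*

Case (a) includes $\eta(z)=e^{-z}$ and $\eta(z)=(1+z^2)^{-1}$. The geometric conditions in (b) involve only the scale $\delta$. They follow from the coarse doubling and Poincaré conditions of [9] at scale $\delta/4$, by the chaining lemma proved there.

## 4. Nearly Separated Clusters

**Assumption 4.1.** The set $\mathcal Z\subset\mathbb R^d$, $d\ge2$, is a bounded connected Lipschitz domain. The clusters $\mathcal Z_1,\dots,\mathcal Z_K$, $K\ge2$, are connected Lipschitz subdomains with disjoint closures. Put

$$\mathcal Z'=\bigcup_k\mathcal Z_k,\qquad\mathcal U=\{x\in\mathcal Z:\operatorname{dist}(x,\mathcal Z')\le\delta/2\}.$$

For some $\epsilon\in(0,1]$, the density $\varrho$ of $\mu$ satisfies

$$
\epsilon/M\le\varrho\le M\ \text{ on }\mathcal Z,\qquad\varrho\ge1/M\ \text{ on }\mathcal Z',\qquad\varrho\le M\epsilon\ \text{ on }\mathcal Z\setminus\mathcal U .
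$$

The similarity is $\tilde w(x,y)=\delta^{-d}\mathbf 1_{|x-y|<\delta}$.

No smoothness of $\varrho$ is required. The assumption covers the piecewise constant mixture of [13], and also the mollified densities constructed there when $\epsilon\le\delta/2$. Let $\sigma_1^N\le\sigma_2^N\le\cdots$ be the eigenvalues of $\delta^{-2}N^{s-q}L_N$.

**Theorem 4.2 (Spectral gaps on finite data).** *Let $q,s>0$ and let Assumption 4.1 hold. There is an exponent $\vartheta=\vartheta(q,s)$, equal to $1$ when $q=2$, with the following property. If $\delta\le\delta_0$ and*

$$N\delta^d\epsilon^\vartheta\ge C\log(N/\zeta),$$

*then with probability at least $1-\zeta$:*

(i) *for $q\ge2$,*

$$\sigma_2^N\asymp\sigma_K^N\asymp\epsilon^q,\qquad\sigma_{K+1}^N\asymp\min\{1,\epsilon^{q-s}\};$$

(ii) *for $0<q<2$, with $\omega=\epsilon^{(1-q/2)^2}/\delta$,*

$$\sigma_K^N\le C\omega\,\epsilon^q,\qquad\sigma_{K+1}^N\le C\omega\,\epsilon^{q-s}.$$

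*All constants, including $\delta_0$, depend only on the domains and on $M,q,s$.*

Part (i) is (1.2) for $L_N$. Part (ii) rules out (1.2) for $L_N$ as $\omega\to0$, and shows that $\sigma_{K+1}^N\to0$ even when $q=s$. The range in (ii) corresponds to the diffusion map reweightings [7] with $\alpha=1-q/2\in(0,1)$. The theorem makes no assertion about the differential operator, for which $\delta$ is sent to zero first.

## 5. Spectral Analysis: Proofs

Let $\ell=\log(N/\zeta)$. We take $c_0\le1/2$, so that $\kappa\le N$. A bound containing a constant $C$ holds *with high probability* (w.h.p.) if, for each $A\ge1$, some $C=C(A)$ makes it fail with probability at most $e^{-A\ell}$. This notion is stable under polynomially many intersections and under the decoupling inequality, Lemma A.2.

Suppose that a bound depending on a point $y$ holds w.h.p. for almost every fixed $y$. By Fubini and Markov, it then holds w.h.p. for all $y$ outside a set of $\mu$-measure $e^{-A\ell}$, where $A$ is as large as we wish. We say that it holds for *most* $y$. In Subsection 5.1 all integrands are bounded by a fixed power of $N$, so the exceptional set contributes at most $1$ to each integral.

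Define $\hat\Delta$ on $\mathbb R^N$ by $\hat{\mathcal E}(\mathbf u,\mathbf v)=\langle\mathbf u,\hat\Delta\mathbf v\rangle$, and set

$$\hat P=I-\hat\Delta,\qquad J=RP,\qquad(\hat P_0\mathbf v)_i=\frac1{ND_i}\sum_{j\ne i}w_{ij}v_j .$$

Then $\hat P=\hat P_0+\operatorname{diag}(1-\hat D_i/D_i)$. The adjoint $J^*$ refers to the degree weighted inner products. By *Euclidean coordinates* we mean the isometry $\mathbf v\mapsto(\sqrt{D_i/N}\,v_i)_i$.

### 5.1. Concentration Estimates

**Lemma 5.1.** *Under (K1), w.h.p.,*

$$\hat D_i=(1\pm C\tau)D_i\ \text{ for all }i,\qquad\|\hat P^2-JJ^*\|\le C\tau .$$

*Proof.* For the degrees, condition on $X_i$ and apply Lemma A.1 to the scalars $w_{ij}/D_i$. It follows that $\|\hat P-\hat P_0\|\le C\tau$. Also $\|\hat P_0\|\le C$, since $\hat P_0$ is self-adjoint with nonnegative entries and bounded row sums. It remains to bound $\hat P_0^2-JJ^*$.

Let $\psi_x(y)=w(x,y)/\sqrt{D(x)D(y)}$. By (K1), $\int\psi_x^2\,d\mu\le\kappa$. In Euclidean coordinates, $\hat P_0^2$ and $JJ^*$ have entries

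$$\frac1{N^2}\sum_{l\ne i,j}\psi_{X_i}(X_l)\psi_{X_j}(X_l)\qquad\text{and}\qquad\frac1N\int\psi_{X_i}\psi_{X_j}\,d\mu .$$

Both diagonals are at most $C\kappa/N$. The norm of $JJ^*$ equals that of $N^{-1}\sum_i\psi_{X_i}\otimes\psi_{X_i}$ on $L^2(\mu)$. The mean of this operator is unitarily equivalent to $P^2$, so Lemma A.1 gives $\|JJ^*\|\le C$.

Up to an error of norm $C\kappa/N$, the difference $\hat P_0^2-JJ^*$ is therefore

$$\frac1{N^2}\sum_{i,j,l\text{ distinct}}e_ie_j^T\Big(\psi_{X_i}(X_l)\psi_{X_j}(X_l)-\int\psi_{X_i}\psi_{X_j}\,d\mu\Big).$$

By Lemma A.2 we may replace $(X_i,X_j,X_l)$ by $(X_i,Y_j,Z_l)$, where $Y$ and $Z$ are independent copies of the sample. Put $\alpha_X(z)=N^{-1/2}(\psi_{X_i}(z))_i$. Let $U_l$ be the matrix $\alpha_X(Z_l)\alpha_Y(Z_l)^T$ with its $l$-th row and column set to zero. The decoupled sum is the off-diagonal part of $N^{-1}\sum_l(U_l-\mathbb E_ZU_l)$. Removing a diagonal at most doubles the norm.

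For most $z$, the scalar case of Lemma A.1 gives

$$|\alpha_X(z)|^2\le\frac\kappa N\sum_i\frac{w(X_i,z)}{D(z)}\le C\kappa .$$

Moreover $\int\alpha_X\alpha_X^T\,d\mu=JJ^*$ has norm at most $C$. The same bounds hold for $Y$. Hence $\|U_l\|\le C\kappa$ for most values of $Z_l$, and both $\mathbb E_ZU_lU_l^T$ and $\mathbb E_ZU_l^TU_l$ have norm at most $C\kappa$. Apply Lemma A.1 conditionally on $X$ and $Y$. ∎

**Lemma 5.2.** *Assume (K1). Let $\xi\mapsto v_\xi$ be a linear map from a space with a separable Hilbertian seminorm to bounded measurable functions. Suppose that, for almost all $x,y$ and all $\xi$,*

$$\mathcal E(v_\xi)\le|\xi|^2,\qquad\Gamma v_\xi(x)\le\kappa|\xi|^2,\qquad w(x,y)(v_\xi(x)-v_\xi(y))^2\le\kappa^2|\xi|^2 .$$

*Then w.h.p., for all $\xi$,*

$$|\hat{\mathcal E}(Rv_\xi)-\mathcal E(v_\xi)|\le C\tau|\xi|^2,\tag{5.1}$$

$$\|\hat\Delta Rv_\xi-R\Delta v_\xi\|\le C\tau|\xi| .\tag{5.2}$$

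*Proof.* Pass to the associated Hilbert space. Let the vector $F(x,y)$ represent the functional $\xi\mapsto\sqrt{w(x,y)}\,(v_\xi(x)-v_\xi(y))$, and let $Q=F\otimes F$. Then $Q$ is symmetric in $(x,y)$, and

$$\|Q\|\le\kappa^2,\qquad\Big\|\int Q(x,y)\,d\mu(y)\Big\|\le\kappa,\qquad\|\bar Q\|\le2,\quad\text{where }\bar Q=\iint Q\,d\mu\,d\mu .$$

Put $S(y)=N^{-1}\sum_iQ(X_i,y)$. Apply Lemma A.1 to $Q(X_i,y)/\kappa$ and to $\int Q(X_i,y)\,d\mu(y)$. This gives, w.h.p.,

$$\|S(y)\|\le C\kappa\ \text{ for most }y,\qquad\Big\|\int S\,d\mu-\bar Q\Big\|\le C\tau .\tag{5.3}$$

*Proof of (5.1).* The term containing $V$ is an average of independent positive rank one operators. They have norm at most $\kappa$ and mean of norm at most $1$, so Lemma A.1 applies directly.

For the other term it suffices to bound $N^{-2}\sum_{i\ne j}(Q(X_i,X_j)-\bar Q)$. By Lemma A.2 we may replace $X_j$ by $Y_j$. Condition on a sample $X$ satisfying (5.3), and let

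$$U_j=\frac1N\sum_{i\ne j}Q(X_i,Y_j),\qquad 0\preceq U_j\preceq S(Y_j).$$

By (5.3), $\|U_j\|\le C\kappa$ for most $Y_j$, and $\|\mathbb E_YU_j^2\|\le C\kappa$. Lemma A.1 shows that $N^{-1}\sum_jU_j$ is within $C\tau$ of its conditional mean $\frac{N-1}N\int S\,d\mu$. Now use (5.3) again.

*Proof of (5.2).* The terms containing $V$ cancel. Define

$$T(x,y)=\sqrt{w(x,y)/D(x)}\;F(x,y),\qquad\bar T(x)=\int T(x,y)\,d\mu(y).$$

Cauchy–Schwarz gives $|\bar T|^2\le\kappa$. In Euclidean coordinates, and up to an error of norm $\sqrt\kappa/N$, the operator to be bounded is

$$N^{-3/2}\sum_{i\ne j}e_i\otimes\big(T(X_i,X_j)-\bar T(X_i)\big).$$

After decoupling it becomes $N^{-1}\sum_j(U_j-\mathbb E_YU_j)$, where now

$$U_j=N^{-1/2}\sum_{i\ne j}e_i\otimes T(X_i,Y_j).$$

By (K1), $U_j^*U_j\preceq\kappa S(Y_j)$. Thus $\|U_j\|\le C\kappa$ for most $Y_j$, and $\|\mathbb E_YU_j^*U_j\|\le C\kappa$. For $\mathbf f\in\mathbb R^N$, Cauchy–Schwarz gives

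$$|U_j^*\mathbf f|^2\le\|S(Y_j)\|\sum_if_i^2\,\frac{w(X_i,Y_j)}{D_i}.$$

Since $\int w(X_i,y)\,d\mu(y)\le D_i$, we obtain $\|\mathbb E_YU_jU_j^*\|\le C\kappa$. Lemma A.1 completes the proof. ∎

We will repeatedly use *polarization*: if quadratic forms satisfy $|\mathcal Q|\le t\mathcal Q_0$, then $|\mathcal Q(a,b)|\le t\,\mathcal Q_0(a)^{1/2}\mathcal Q_0(b)^{1/2}$.

### 5.2. Proof Of Theorem 3.1

By (2.1), (K2) and (K3), Lemma 5.2 applies to $v_u=Pu$ with $|u|^2=\mathcal E(u)$. We work on an event where this application and Lemma 5.1 hold. In particular,

$$\mathsf e(u):=\hat\Delta Ju-J\Delta u=JPu-\hat PJu\qquad\text{satisfies}\qquad\|\mathsf e(u)\|\le C\tau\,\mathcal E(u)^{1/2}.$$

Write $\mathsf n(\mathbf f,u)^2=\|\mathbf f\|^2+\mathcal E(u)$. The next two propositions do not require $\Delta$ to be invertible.

**Proposition 5.3 (Approximate inverse).** *Suppose $\Delta u=J^*\mathbf f$, and put $\mathbf z=(I+\hat P)\mathbf f+Ju$. Then, for all $\mathbf f'$ and $u'$,*

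$$\big|\hat{\mathcal E}(\mathbf f'+Ju',\mathbf z)-\langle\mathbf f'+Ju',\mathbf f\rangle\big|\le C\tau\,\mathsf n(\mathbf f',u')\,\mathsf n(\mathbf f,u).$$

*Proof.* Write $\simeq$ for equality up to an error of the stated size. We have

$$\hat\Delta\mathbf z=\mathbf f+(JJ^*-\hat P^2)\mathbf f+\mathsf e(u),$$

so $\hat{\mathcal E}(\mathbf f',\mathbf z)\simeq\langle\mathbf f',\mathbf f\rangle$. Next,

$$(I+\hat P)\hat\Delta Ju'=J(I-P^2)u'-\mathsf e(\Delta u')+(I+\hat P)\mathsf e(u').$$

Using (2.1) and $J^*\mathbf f=\Delta u$, we obtain

$$\hat{\mathcal E}\big(Ju',(I+\hat P)\mathbf f\big)\simeq\langle(I-P^2)u',\Delta u\rangle .$$

Polarizing (5.1) gives $\hat{\mathcal E}(Ju',Ju)\simeq\langle P^2u',\Delta u\rangle$. Adding the last two relations yields

$$\hat{\mathcal E}(Ju',\mathbf z)\simeq\langle u',\Delta u\rangle=\langle Ju',\mathbf f\rangle .\qquad∎$$

The errors involve the energies of $u$ and $u'$, and never their norms. This is why no lower bound on the eigenvalues is needed.

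**Proposition 5.4 (Lifting).** *Every $\mathbf v\in\mathbb R^N$ can be written as $\mathbf v=\mathbf f+Ju$ with*

$$\|\mathbf f\|^2+\mathcal E(u)\le C\,\hat{\mathcal E}(\mathbf v).$$

*Proof.* The self-adjoint operator $\Delta+J^*J$ is a compact perturbation of the identity, and its kernel lies in $\ker J$. By the Fredholm alternative, $(\Delta+J^*J)u=J^*\mathbf v$ has a solution.

Put $\mathbf f=\mathbf v-Ju$ and $\mathsf n=\mathsf n(\mathbf f,u)$. Then $\Delta u=J^*\mathbf f$ and $\langle\mathbf v,\mathbf f\rangle=\mathsf n^2$. The vector $\mathbf z$ of Proposition 5.3 satisfies $\hat{\mathcal E}(\mathbf z)\le C\mathsf n^2$, by (5.1) and $\|\hat P\|\le C$. Taking $(\mathbf f',u')=(\mathbf f,u)$ there gives

$$(1-C\tau)\,\mathsf n^2\le\hat{\mathcal E}(\mathbf v,\mathbf z)\le C\,\hat{\mathcal E}(\mathbf v)^{1/2}\,\mathsf n .\qquad∎$$

*Proof of Theorem 3.1.* Let $\hat G=I+\hat P+J\Delta^{-1}J^*$. Given $\mathbf f$, put $u=\Delta^{-1}J^*\mathbf f$, so that $\mathbf z=\hat G\mathbf f$. By (2.1) and Lemma 5.1,

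$$2\mathcal E(u)\ge\|J^*\mathbf f\|^2\ge\|\hat P\mathbf f\|^2-C\tau\|\mathbf f\|^2 .$$

Since $1+x+x^2/3\ge1/4$ for all real $x$,

$$\langle\mathbf f,\hat G\mathbf f\rangle=\langle\mathbf f,(I+\hat P)\mathbf f\rangle+\mathcal E(u)\ge\big(\tfrac14-C\tau\big)\|\mathbf f\|^2+\tfrac13\mathcal E(u)\ge\tfrac15\,\mathsf n(\mathbf f,u)^2 .$$

In particular $\hat G\succeq I/5$. Proposition 5.3, with $\mathbf f'=(I+\hat P)\mathbf f$ and $u'=u$, now gives $\hat G\hat\Delta\hat G=(1\pm C\tau)\hat G$ as quadratic forms. Therefore $\hat\Delta$ is invertible and $\hat\Delta^{-1}=(1\pm C\tau)\hat G$.

Replacing $\hat P$ by $\hat P_0$ changes $\hat G$ by at most $C\tau I\preceq5C\tau\hat G$. Finally, multiplication on the right by $\operatorname{diag}(N/D_i)$ turns $\hat\Delta^{-1}$ into $\mathbf A^{-1}$ and $I+\hat P_0+J\Delta^{-1}J^*$ into $\mathbf G$. It also turns the order for $\langle\cdot,\cdot\rangle$ into the usual order on symmetric matrices. ∎

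### 5.3. Proof Of Theorem 3.2

On the event in the statement, $\|\hat P_0\|\le2$ and $\hat\Delta\preceq4I$. Hence

$$J\Delta^{-1}J^*\preceq2\hat\Delta^{-1}-I-\hat P_0\preceq2\hat\Delta^{-1}+I\preceq6\hat\Delta^{-1}.$$

Equivalently, $\hat{\mathcal E}(Ju)\le6\mathcal E(u)$ for all $u$.

Fix $u$ with $\mathcal E(u)=1$. For all $x,y$, the event meets $\{X_1=x,X_2=y\}$. Therefore

$$w(x,y)\le2ND(x),\qquad w(x,y)(Pu(x)-Pu(y))^2\le6N^2,\qquad V(x)(Pu(x))^2\le6N .$$

This proves (K1) and (K3).

Now condition on $X_1=x$. The variables $N^{-2}w(x,X_j)(Pu(x)-Pu(X_j))^2$, $j\ge2$, are independent and lie in $[0,6]$. Their sum is at most $6$ with probability greater than $1/2$. If the sum has mean $a$, then its variance is at most $6a$, and Chebyshev's inequality gives $a\le6+\sqrt{12a}$. Thus $a\le C$ and $\Gamma(Pu)(x)\le CN$. ∎

### 5.4. Proof Of Theorem 3.3

Rescale $m$ so that $\Lambda=1$. Then $b:=m/D\le1$, $\Delta=bH$ and $\|\cdot\|_m\le\|\cdot\|$. Let $\mathcal S$ be the finite dimensional span of the eigenfunctions with $\lambda_k\le1/2$. For $\phi\in\mathcal S$,

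$$\phi=P\phi+bH\phi,\qquad\|H\phi\|_m\le\tfrac12\|\phi\|_m,\qquad\|H\phi\|_m^2\le\tfrac12\mathcal E(\phi).\tag{5.4}$$

**Step 1: concentration on $\mathcal S$.** These eigenfunctions are bounded, since $\varphi_k=(1-\lambda_kb)^{-1}P\varphi_k$. Let $\Theta$ be the least constant such that $\sqrt m\,|\phi|\le\Theta\|\phi\|_m$ almost everywhere, for all $\phi\in\mathcal S$. By (K4) and (5.4), $\Theta\le\sqrt{3\kappa/2}+\Theta/2$. Hence $\Theta^2\le6\kappa$, and

$$D(\Delta\phi)^2\le m(H\phi)^2\le3\kappa\,\mathcal E(\phi).$$

Apply (2.3) to $\Delta\phi$, and (K2) and (K3) to $P\phi$. This shows that Lemma 5.2 applies to

$$v=Pu+\phi,\qquad(u,\phi)\in L^2(\mu)\times\mathcal S,\qquad|(u,\phi)|^2=C\big(\mathcal E(u)+\mathcal E(\phi)\big).$$

For these functions put $\mathcal N=\|u\|_m^2+\mathcal E(u)+\|\phi\|_m^2$. We have $mv^2\le C\kappa\mathcal N$. Since $Pu=u-\Delta u$, (2.1) gives $\|v\|_m^2\le C\mathcal N$. Lemma A.1, applied to rank one operators, yields

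$$\big|\|Rv\|_m^2-\|v\|_m^2\big|\le C\tau\,\mathcal N.\tag{5.5}$$

In particular $R$ is injective on $\mathcal S$. The rest of the proof is deterministic.

**Step 2: splitting the sample space.** Let $\mathcal T$ be the orthogonal complement of $R\mathcal S$ for $\langle\cdot,\cdot\rangle_m$. We claim that, for $\mathbf y\in\mathcal T$ and $\phi\in\mathcal S$,

$$c_1\|\mathbf y\|_m^2\le\hat{\mathcal E}(\mathbf y),\qquad|\hat{\mathcal E}(\mathbf y,R\phi)|\le C\tau\,\hat{\mathcal E}(\mathbf y)^{1/2}\mathcal E(\phi)^{1/2},\tag{5.6}$$

for an absolute constant $c_1\in(0,1/2]$.

Write $\mathbf y=\mathbf f+Ju$ as in Proposition 5.4. Split $u=\phi'+u'$, where $\phi'\in\mathcal S$ and $u'\perp_m\mathcal S$. Then $\mathcal E(u)=\mathcal E(\phi')+\mathcal E(u')$ and $\|u'\|_m^2\le2\mathcal E(u')$. By (5.4),

$$\mathbf y-R\phi'=\mathbf f-R(bH\phi')+Ju' .$$

By (5.4) and (5.5), each term on the right has squared $m$-norm at most $C\hat{\mathcal E}(\mathbf y)$. The two terms on the left are orthogonal. This proves the first part of (5.6), and also shows that $\|u\|_m^2\le C\hat{\mathcal E}(\mathbf y)$.

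For the second part, let $\simeq$ denote equality up to an error of the size allowed in (5.6). By (5.2), and by polarization of (5.1) and (5.5),

$$\hat{\mathcal E}(\mathbf f,R\phi)\simeq\langle\mathbf f,R\Delta\phi\rangle=\langle\mathbf f,RH\phi\rangle_m,$$

$$\hat{\mathcal E}(Ju,R\phi)\simeq\mathcal E(Pu,\phi)=\langle Pu,H\phi\rangle_m\simeq\langle Ju,RH\phi\rangle_m .$$

The right sides add up to $\langle\mathbf y,RH\phi\rangle_m=0$. This proves (5.6).

Define reference forms on $\mathbb R^N=R\mathcal S\oplus\mathcal T$ by

$$\mathcal A_0(R\phi+\mathbf y)=\mathcal E(\phi)+\hat{\mathcal E}(\mathbf y),\qquad\mathcal B_0(R\phi+\mathbf y)=\|\phi\|_m^2+\|\mathbf y\|_m^2 .$$

By (5.1), (5.5) and (5.6),

$$\mathcal A=(1\pm Ct)\mathcal A_0,\qquad\mathcal B=(1\pm Ct)\mathcal B_0.\tag{5.7}$$

**Step 3: proof of (i).** The eigenvalues of $\mathcal A_0$ relative to $\mathcal B_0$ are the $\lambda_k\le1/2$, together with numbers that are at least $c_1$. The claim follows from (5.7) and the min-max principle.

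**Step 4: proof of (ii).** For $\phi\in\mathcal S$ and every $\mathbf z$, we have $\mathcal A_0(\mathbf z,R\phi)=\mathcal B_0(\mathbf z,RH\phi)$. Polarizing (5.7) gives

$$|\mathcal A(\mathbf z,R\phi)-\mathcal B(\mathbf z,RH\phi)|\le Ct\big(\mathcal A(\mathbf z)^{1/2}\mathcal E(\phi)^{1/2}+\mathcal B(\mathbf z)^{1/2}\|H\phi\|_m\big).\tag{5.8}$$

The distance bound is trivial if $K=N$, or if $1-\gamma\le C't$ for a large constant $C'$. Otherwise (i) gives $\lambda_K/\hat\lambda_{K+1}\le(1+\gamma)/2$ and $\hat\lambda_{K+1}\ge\bar\lambda_{K+1}/2$.

Let $R^\perp\phi$ be the part of $R\phi$ that is $\mathcal B$-orthogonal to $\hat{\mathcal S}_K$. Let $\Xi^2$ be the maximum of $\mathcal A(R^\perp\phi)$ over unit vectors $\phi\in\operatorname{span}\{\varphi_1,\dots,\varphi_K\}$. Use (5.8) with a maximizer $\phi$ and $\mathbf z=R^\perp\phi$. Since $\mathcal B\le\mathcal A/\hat\lambda_{K+1}$ on the complement of $\hat{\mathcal S}_K$, we get

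$$\Xi^2\le\frac{\lambda_K}{\hat\lambda_{K+1}}\,\Xi^2+Ct\sqrt{\lambda_K}\;\Xi .$$

Thus $\Xi\le Ct\sqrt{\lambda_K}/(1-\gamma)$. The distance in (ii) is at most $\Xi/\hat\lambda_{K+1}^{1/2}$, which gives the claim.

**Step 5: proof of (iii).** Put $\lambda=\lambda_k$ and normalize $\|\varphi_k\|_m=1$. Both quantities being compared equal $(1\pm Ct)\lambda$, so we may assume $\beta\ge C't$.

Let $x_j$ be the coordinates of $R\varphi_k$ in a $\mathcal B$-orthonormal eigenbasis. The right side of (5.8) is at most $Ct\sqrt\lambda\,(\mathcal A+\lambda\mathcal B)(\mathbf z)^{1/2}$. By duality,

$$\sum_j\frac{(\hat\lambda_j-\lambda)^2}{\hat\lambda_j+\lambda}\,x_j^2\le Ct^2\lambda .$$

For $j\ne k$, part (i) gives $|\hat\lambda_j-\lambda|\ge\beta\lambda/2\ge|\hat\lambda_k-\lambda|$. Hence

$$|\hat\lambda_j-\hat\lambda_k|\le\frac{10}\beta\,\frac{(\hat\lambda_j-\lambda)^2}{\hat\lambda_j+\lambda}.$$

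The identity $\mathcal A(R\varphi_k)-\hat\lambda_k\mathcal B(R\varphi_k)=\sum_{j\ne k}(\hat\lambda_j-\hat\lambda_k)x_j^2$ finishes the proof. ∎

### 5.5. Proofs Of The Corollaries

*Proof of Corollary 3.4.* The degree estimate of Lemma 5.1, applied to $\tilde w$, gives $\tilde d_i=(1\pm C\tau)N\tilde D(X_i)$. Applying it also to $w$, we obtain

$$(W_N)_{ij}=(1\pm C\tau)N^{q-2}w_{ij}\quad(i\ne j),\qquad(D_N)_{ii}=(1\pm C\tau)N^{q-1}D_i .$$

Theorem 3.3 therefore applies to

$$\mathcal A(\mathbf v)=N^{-q}\,\mathbf v^T(D_N-W_N)\mathbf v,\qquad\mathcal B(\mathbf v)=N^{-s}\,\mathbf v^TD_N^{\frac{s-1}{q-1}}\mathbf v .$$

Under the substitution $\mathbf v=D_N^{-r/(q-1)}\mathbf u$, their eigenvalue problem is that of $N^{s-q}L_N$. ∎

*Proof of Corollary 3.5.* For $\theta\in(0,1]$, replace $V$ by $V+\theta D$ and keep $m$ unchanged. Every eigenvalue increases by $\theta$. In the new model $\|u\|^2\le2\mathcal E(u)/\theta$, so (2.2) and (2.3) show that $8\kappa/\theta$ is a leverage bound.

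Apply Theorem 3.3 to $\mathcal A=\hat{\mathcal E}+\theta\mathcal B$ with $t=C\tau/\sqrt\theta$. We do this simultaneously for the at most $N$ dyadic values $\theta\in[C'\tau^2,1]$.

Given $k$, choose $\theta$ between $\lambda_k\wedge c_2+C'\tau^2$ and twice that number. Then $c_2+\theta\le c_1$, and part (i) gives

$$|\hat\lambda_k\wedge c_2-\lambda_k\wedge c_2|\le Ct\theta\le C\tau\big(\sqrt{\lambda_k\wedge c_2}+\tau\big).$$

This implies the first claim.

The second claim is trivial if $\lambda_+\le\tau^2$. Otherwise use the value of $\theta$ chosen for $k=K$. Part (ii) bounds the distance by

$$\frac{C\tau}{\sqrt\theta}\,\frac{\sqrt{(\lambda_K+\theta)(\lambda_++\theta)}}{\lambda_+-\lambda_K}\le\frac{C\tau\sqrt{\lambda_+}}{\lambda_+-\lambda_K}.\qquad∎$$

*Proof of Corollary 3.6.* Here $D=k/n$, so (K1) holds. Let $(a_j,\chi_j)$ be orthonormal eigenpairs of $P$. For adjacent $x,y$,

$$\mathcal R(x,y)=\sum_{a_j<1}\frac{a_j^2}{1-a_j}\,(\chi_j(x)-\chi_j(y))^2 .$$

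Integrating gives a version of Foster's identity [10]:

$$\iint w\mathcal R\,d\mu\,d\mu=2\sum_{a_j<1}a_j^2\le2\operatorname{tr}P^2=\frac{2n}k .$$

By symmetry $\mathcal R$ is the same on every edge, so it is at most $2(n/k)^2$ there. This gives (K2) and (K3). ∎

For geometric examples we use the following criterion.

**Lemma 5.5.** *Let $V=0$ and assume (K1). Suppose that for each $u$ there are numbers $c_x$ such that*

$$\int w(x,y)(u(y)-c_x)^2\,d\mu(y)\le\kappa\,\mathcal E(u),\tag{5.9}$$

$$w(x,y)(c_x-c_y)^2\le\kappa^2\mathcal E(u),\qquad m(x)\,c_x^2\le\kappa\|u\|_m^2 .\tag{5.10}$$

*Then $C\kappa$ is a leverage bound for $(w,0,m)$.*

*Proof.* Jensen's inequality and (5.9) give $D(x)(Pu(x)-c_x)^2\le\kappa\mathcal E(u)$. Together with (K1) and (5.10), this yields (K3) and (K4).

For (K2), write $Pu(x)-Pu(y)=(Pu(x)-u(y))+\Delta u(y)$. The first term is controlled by (5.9), since $Pu(x)$ minimizes its left side over $c_x$. The second is controlled by (2.2) and (2.1). ∎

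*Proof of Corollary 3.7.* Constants here depend on $M,q,s$. Let $B_x=B(x,\delta/8)$, and let $c_x$ be the $\mu$-average of $u$ over $B_x$. We check Lemma 5.5. The required bound on $\tilde w$ is (K1) for $q=2$.

(a) Each of $\tilde w,\tilde D,w,D,m$ changes by a bounded factor when an argument $x$ moves within $B_x$. Averaging over $B_x$, or over $B_x\times B_y$, and using Jensen's inequality gives (K1), (5.9) and (5.10) with $\kappa=C/\nu$.

(b) Points within distance $\delta$ have $\mu(B_x)\asymp\mu(B_y)$. Therefore

$$w(x,y)\asymp\tilde w(x,y)\,\mu(B_x)^{q-2},\qquad D(x)\asymp\mu(B_x)^{q-1},\qquad m(x)\asymp\mu(B_x)^{s-1}.$$

This gives (K1) and the second part of (5.10).

If $\operatorname{dist}(x,y)\le\delta/4$, then $\tilde w\ge1/2$ on $B_x\times B_y$, so $\mu(B_x)^q(c_x-c_y)^2\le C\mathcal E(u)$. Chaining extends this to $\operatorname{dist}(x,y)\le\delta$. That proves the first part of (5.10), and also $\int w(x,y)(c_x-c_y)^2\,d\mu(y)\le C\mathcal E(u)/\nu$. Finally,

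$$w(x,y)(u(y)-c_y)^2\le\frac C\nu\int w(y,z)(u(y)-u(z))^2\,d\mu(z).$$

Integrating in $y$ completes the proof of (5.9). ∎

### 5.6. Proof Of Theorem 4.2

Constants now depend on the domains and on $M,q,s$. For a bounded connected Lipschitz domain $\Omega$, put

$$E_\Omega(u)=\delta^{-d}\iint_{\Omega\times\Omega}\mathbf 1_{|x-y|<\delta}\,(u(x)-u(y))^2\,dx\,dy .$$

Write $u_B$ for the Lebesgue average of $u$ over $B$. For small $\delta$,

$$\int_\Omega(u-u_\Omega)^2\lesssim\delta^{-2}E_\Omega(u),\qquad\int_{\Omega\cap B}(u-u_{B'})^2\lesssim E_\Omega(u).\tag{5.11}$$

Here $B$ is a ball of radius at most $10\delta$, and $B'\subset\Omega\cap B$ has $|B'|\gtrsim\delta^d$. The first inequality is Ponce's nonlocal Poincaré inequality [17]. For the second, cover $\Omega\cap B$ by a connected chain of boundedly many sets $\Omega\cap B(z,\delta/4)$, with $z\in\Omega$ and neighboring centers within $\delta/4$. Each set has volume comparable to $\delta^d$, and Jensen's inequality compares neighboring averages.

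Define

$$a=\tilde D^{q/2-1},\qquad h(x)=\int_{\mathcal U}\tilde w(x,y)\,d\mu(y).$$

Then $w(x,y)=\tilde w(x,y)a(x)a(y)$ and $\tilde D\asymp\epsilon+h$. On $\mathcal U$, each of $a,D,m$ is comparable to $1$. At distance greater than $3\delta$ from $\mathcal Z'$,

$$a\asymp\epsilon^{q/2-1},\qquad D\asymp\epsilon^{q-1},\qquad m\varrho\asymp\epsilon^s .$$

We will also use the following inequality, valid for every measurable set $\Sigma$ of pairs:

$$\iint_\Sigma w\,u(x)^2\,d\mu\,d\mu\le4\mathcal E(u)+2\iint_\Sigma w\,u(y)^2\,d\mu\,d\mu.\tag{5.12}$$

#### 5.6.1. The population spectrum for $q\ge2$

In this case $\epsilon^{q/2-1}\lesssim a\lesssim1$ and $\epsilon^{q-1}\lesssim D\lesssim1$. Consequently,

$$\mathcal E\gtrsim\epsilon^qE_{\mathcal Z}+\sum_kE_{\mathcal Z_k},\qquad m\varrho\lesssim1,\qquad\Lambda\asymp\min\{1,\epsilon^{q-s}\}.\tag{5.13}$$

With (5.11), this gives $\lambda_2\gtrsim\delta^2\epsilon^q$.

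Take $K$ fixed Lipschitz functions, each equal to $1$ near one cluster and to $0$ near the others. They show that $\lambda_K\lesssim\delta^2\epsilon^q$. Taking $K+1$ fixed, disjointly supported bumps, either all inside a cluster or all inside the background, shows that $\lambda_{K+1}\lesssim\delta^2\Lambda$.

For the matching lower bound, let $u$ have Lebesgue mean zero on every cluster. By (5.11) and (5.13),

$$\int_{\mathcal Z'}u^2\,dx+\epsilon^q\int_{\mathcal Z}u^2\,dx\lesssim\delta^{-2}\mathcal E(u).$$

Apply (5.12) first with $\Sigma=\mathcal U\times\mathcal Z'$ and then with $\Sigma=\mathcal Z\times\mathcal U$. This gives

$$\int_{\mathcal U}u^2\,d\mu+\int_{\mathcal Z}u^2ah\,d\mu\lesssim\delta^{-2}\mathcal E(u).$$

In $\|u\|^2=\iint w\,u(x)^2\,d\mu\,d\mu$, we have now controlled all pairs with an endpoint in $\mathcal U$. For the other pairs, use (5.12) to move $u^2$ to the endpoint where $a$ is larger. Their contribution is at most

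$$C\mathcal E(u)+C\int_{\mathcal Z}\epsilon^2a^2u^2\,dx .$$

If $h\le\epsilon$, then $\epsilon^2a^2\lesssim\epsilon^q$. If $h>\epsilon$, then $\epsilon^2a^2\lesssim ah\varrho$. Thus

$$\Lambda\|u\|_m^2\le\|u\|^2\lesssim\delta^{-2}\mathcal E(u)$$

on a subspace of codimension $K$. Hence $\lambda_{K+1}\asymp\delta^2\Lambda$.

#### 5.6.2. The leverage bound and part (i)

For the uniform density, with $w=\tilde w$ and $m=1$, (5.11) gives the hypotheses of Lemma 5.5 with $\kappa=C\delta^{-d}$ and $c_x=u_{\mathcal Z\cap B(x,\delta)}$. In our model $\varrho,a,m$ are bounded above and below by constant multiples of fixed powers of $\epsilon$. So, for every $q>0$ and a suitable $\vartheta$, the number

$$\kappa=C\delta^{-d}\epsilon^{-\vartheta}$$

is a leverage bound and satisfies $\tilde w\le\kappa\tilde D$.

We now show that $\vartheta=1$ suffices when $q=2$. Condition (K1) follows from $D\gtrsim\epsilon$. If $x$ is within $3\delta$ of $\mathcal Z_k$, let $c_x$ be the average of $u$ over $\mathcal Z_k\cap B(x,4\delta)$. Otherwise keep the previous choice. By (5.11) and (5.13),

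$$\int_{B(x,\delta)\setminus\mathcal U}(u-c_x)^2\,d\mu\lesssim\epsilon E_{\mathcal Z}(u)\lesssim\epsilon^{-1}\mathcal E(u).$$

If $B(x,\delta)$ meets $\mathcal U$, then $x$ is within $3\delta$ of a cluster $\mathcal Z_k$. Applying (5.12) to $u-c_x$ gives

$$\int_{B(x,\delta)\cap\mathcal U}(u-c_x)^2\,d\mu\lesssim\mathcal E(u)+\int_{\mathcal Z_k\cap B(x,2\delta)}(u-c_x)^2\,dy\lesssim\mathcal E(u).$$

These two bounds prove (5.9).

For $|x-y|<\delta$, (5.11) gives $(c_x-c_y)^2\lesssim\delta^{-d}\epsilon^{-2}\mathcal E(u)$. This is the first part of (5.10). For the second part there are two cases.

- Within $3\delta$ of a cluster, $m(x)\lesssim\epsilon^{-1}$ and $c_x^2\lesssim\delta^{-d}\|u\|_m^2$.
- Elsewhere, $m(x)\asymp\epsilon^{s-1}$ and $c_x^2\lesssim\delta^{-d}\epsilon^{-s}\|u\|_m^2$.

Hence Lemma 5.5 applies with $\kappa=C\delta^{-d}\epsilon^{-1}$.

For $q\ge2$ and small $\delta$ we have $\lambda_{K+1}\le c_1\Lambda/2$. Corollary 3.4 now transfers the estimates of Subsection 5.6.1 to $L_N$, which proves (i).

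#### 5.6.3. Part (ii)

Let $0<q<2$. For $1\le k\le K$ define

$$\Omega_k=\{x\in\mathcal Z:\operatorname{dist}(x,\mathcal Z_k)\le2\delta\}\cap\big(\mathcal U\cup\{h>\epsilon^{q/2}\}\big),$$

and let $\Omega_0$ be the rest of $\mathcal Z$. For small $\delta$, every edge leaving $\Omega_k$ ends in $\Omega_0$. Outside $\mathcal Z'$, the function $h$ is supported on a set of volume $O(\delta)$.

On $\Omega_0$ we have $ah\le h^{q/2}\le\epsilon^{q^2/4}$. The edges from $\mathcal U$ to $\Omega_0$ therefore have total weight at most

$$C\int_{\Omega_0}ah\,d\mu\lesssim\delta\,\epsilon^{1+q^2/4}.$$

On $\Omega_k\setminus\mathcal U$ we have $a\le\epsilon^{(q/2)(q/2-1)}$, and everywhere $a\lesssim\epsilon^{q/2-1}$. The remaining edges from $\Omega_k$ to $\Omega_0$ thus have total weight at most

$$C\delta\,\epsilon^2\,\epsilon^{(q/2)(q/2-1)}\,\epsilon^{q/2-1}=C\delta\,\epsilon^{1+q^2/4}.$$

Since $\delta\epsilon^{1+q^2/4}=\delta^2\omega\epsilon^q$, we obtain $\mathcal E(\mathbf 1_{\Omega_k})\le C\delta^2\omega\epsilon^q$ for $0\le k\le K$.

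Apply Lemma 5.2 to the multiples of $\mathbf 1_{\Omega_k}$, giving that function squared norm $C\delta^2\omega\epsilon^q$. Its hypotheses hold for large enough $\vartheta$, because $w\lesssim\delta^{-d}\epsilon^{-2}$ and $D\lesssim\epsilon^{-2}$. Thus $\hat{\mathcal E}(R\mathbf 1_{\Omega_k})\lesssim\delta^2\omega\epsilon^q$.

By the Chernoff bound, each cluster contains at least $cN$ sample points, and a fixed background ball contains at least $cN\epsilon$. Hence

$$\|R\mathbf 1_{\Omega_k}\|_m^2\gtrsim1\quad(k\ge1),\qquad\|R\mathbf 1_{\Omega_0}\|_m^2\gtrsim\epsilon^s .$$

Because the sets are disjoint,

$$\hat{\mathcal E}\Big(\sum_kx_kR\mathbf 1_{\Omega_k}\Big)\le2\sum_kx_k^2\,\hat{\mathcal E}(R\mathbf 1_{\Omega_k}).$$

Apply the min-max principle to the forms in the proof of Corollary 3.4. The indicators with $k\ge1$ give the bound on $\sigma_K^N$, and all $K+1$ indicators give the bound on $\sigma_{K+1}^N$. ∎

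## 6. Conclusions

The passage from a population to a sampled graph needs no geometry. Once $N$ exceeds a large multiple of $\kappa\log N$, the Green's function and the low-lying eigenvalues are preserved to relative accuracy, and eigenspaces are stable under a ratio gap. Any population level ratio gap in this range therefore transfers to finite data after a deterministic estimate of $\kappa$. For the family (1.1), this analysis shows that balance alone does not guarantee a uniform gap at fixed bandwidth. One also needs $q\ge2$.

Our results leave three matters open. They do not cover eigenvalues between $c_1\Lambda$ and $\Lambda$. The converse for individual kernels concerns the Green's function, while optimality for eigenvalues is shown by examples. Finally, we have not optimized the exponent $\vartheta$ for $q\ne2$.

## References

[1] P. M. Anselone, *Collectively Compact Operator Approximation Theory and Applications to Integral Equations*, Prentice-Hall, 1971.

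[2] B. Barak, M. Hardt, T. Holenstein and D. Steurer, Subsampling mathematical relaxations and average-case complexity, *SODA*, 2011.

[3] D. Burago, S. Ivanov and Y. Kurylev, Spectral stability of metric-measure Laplacians, *Israel J. Math.* 232 (2019).

[4] K. Censor-Hillel, M. Ghaffari, G. Giakkoupis, B. Haeupler and F. Kuhn, Tight bounds on vertex connectivity under sampling, *ACM Trans. Algorithms* 13 (2017).

[5] J. Calder and N. García Trillos, Improved spectral convergence rates for graph Laplacians on ε-graphs and k-NN graphs, *Appl. Comput. Harmon. Anal.* 60 (2022).

[6] Y. Chen, S. Khanna and H. Li, On weighted graph sparsification by linear sketching, arXiv:2209.07729.

[7] R. R. Coifman and S. Lafon, Diffusion maps, *Appl. Comput. Harmon. Anal.* 21 (2006).

[8] V. H. de la Peña and S. J. Montgomery-Smith, Decoupling inequalities for the tail probabilities of multivariate U-statistics, *Ann. Probab.* 23 (1995).

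[9] V. Divol, Spectral stability of empirical metric-measure Laplacians, arXiv:2608.23150.

[10] R. M. Foster, The average impedance of an electrical network, *Reissner Anniversary Volume*, 1949.

[11] N. García Trillos, M. Gerlach, M. Hein and D. Slepčev, Error estimates for spectral convergence of the graph Laplacian on random geometric graphs toward the Laplace–Beltrami operator, *Found. Comput. Math.* 20 (2020).

[12] N. García Trillos, C. Li and R. Venkatraman, Minimax rates for the estimation of eigenpairs of weighted Laplace–Beltrami operators on manifolds, preprint, 2025.

[13] F. Hoffmann, B. Hosseini, A. A. Oberai and A. M. Stuart, Spectral analysis of weighted Laplacians arising in data clustering, arXiv:1909.06389.

[14] I. C. F. Ipsen, Relative perturbation results for matrix eigenvalues and singular values, *Acta Numerica* 7 (1998).

[15] V. Koltchinskii and E. Giné, Random matrix approximation of spectra of integral operators, *Bernoulli* 6 (2000).

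[16] S. Minsker and X. Wei, Moment inequalities for matrix-valued U-statistics of order 2, *Electron. J. Probab.* 24 (2019).

[17] A. C. Ponce, An estimate in the spirit of Poincaré's inequality, *J. Eur. Math. Soc.* 6 (2004).

[18] L. Rosasco, M. Belkin and E. De Vito, On learning with integral operators, *J. Mach. Learn. Res.* 11 (2010).

[19] D. A. Spielman and N. Srivastava, Graph sparsification by effective resistances, *SIAM J. Comput.* 40 (2011).

[20] J. A. Tropp, An introduction to matrix concentration inequalities, *Found. Trends Mach. Learn.* 8 (2015).

[21] U. von Luxburg, M. Belkin and O. Bousquet, Consistency of spectral clustering, *Ann. Statist.* 36 (2008).

[22] U. von Luxburg, A. Radl and M. Hein, Hitting and commute times in large random neighborhood graphs, *J. Mach. Learn. Res.* 15 (2014).

[23] M. Wahl, A kernel-based analysis of Laplacian eigenmaps, arXiv:2402.16481.

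## Appendix A. Concentration And Decoupling

Recall that $\ell=\log(N/\zeta)$, $\kappa\ge1$ and $\tau^2=\kappa\ell/N\le1/4$.

**Lemma A.1.** *Let $U_1,\dots,U_N$ be independent random operators between separable Hilbert spaces, with Hilbert–Schmidt norms at most $N^2$. Suppose that*

$$\|\mathbb EU_jU_j^*\|\le C_0\kappa,\qquad\|\mathbb EU_j^*U_j\|\le C_0\kappa,\qquad\mathbb P(\|U_j\|>C_0\kappa)\le\varepsilon\le N^{-3}.$$

*Then, for every $A\ge1$, with probability at least $1-e^{-A\ell}-N\varepsilon$,*

$$\Big\|\frac1N\sum_j(U_j-\mathbb EU_j)\Big\|\le C(C_0,A)\,\tau .$$

In particular, the three displayed hypotheses hold with $\varepsilon=0$ when $0\preceq U_j\preceq C\kappa I$ and $\|\mathbb EU_j\|\le C$.

*Proof.* We use the intrinsic dimension Bernstein inequality [20, Theorem 7.3.1]. Let $Z_j$ be independent centered matrices with $\|Z_j\|\le B$. Let $V_1\succeq\sum_j\mathbb EZ_jZ_j^*$ and $V_2\succeq\sum_j\mathbb EZ_j^*Z_j$, and put $v=\max_i\|V_i\|$. Then, for $x\ge\sqrt v+B/3$,

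$$\mathbb P\Big(\Big\|\sum_jZ_j\Big\|>x\Big)\le4\,\frac{\operatorname{tr}V_1+\operatorname{tr}V_2}v\,\exp\Big(-\frac{x^2/2}{v+Bx/3}\Big).$$

This extends to Hilbert–Schmidt operators by finite rank projection.

Replace $U_j$ by zero when $\|U_j\|>C_0\kappa$. This changes the sum with probability at most $N\varepsilon$. It moves each mean by at most $1/N\le\tau$, and it decreases both second moments.

Apply the inequality to the centered, truncated operators divided by $N$. We may take $B=2C_0\kappa/N$ and $v=C_0\kappa/N$, adding a rank one term to $V_1$ if necessary. The prefactor is bounded by a fixed power of $N$, so $x=C\tau$ gives the claim. ∎

**Lemma A.2** (de la Peña and Montgomery-Smith [8, Theorem 1]). *Let $X^1,\dots,X^k$ be independent copies of the sample $X$, and let $f_{i_1\dots i_k}$ be measurable functions with values in a separable Banach space. There is a constant $C_k$, depending only on $k$, such that for all $x>0$,*

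$$\mathbb P\Big(\Big\|\sum f_{i_1\dots i_k}(X_{i_1},\dots,X_{i_k})\Big\|\ge x\Big)\le C_k\,\mathbb P\Big(C_k\Big\|\sum f_{i_1\dots i_k}(X^1_{i_1},\dots,X^k_{i_k})\Big\|\ge x\Big),$$

*where both sums run over distinct indices.*

We use this with $k=2$ and $k=3$, in spaces of compact operators with the operator norm.
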